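\documentclass[11pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}

\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fx}{F^{\times}}
\newcommand{\Fh}{\hat{F}}
\newcommand{\Fb}{\bar{F}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Subfields of quaternion algebras over transparent fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Garibaldi and D.~Saltman proved that a quaternion division algebra over a transparent field, such as $\Q(x_1, \ldots, x_n)$, is determined by its maximal subfields. We give a short proof that uses neither valuations on division algebras nor a comparison of the subfields of the completed algebras. The dyadic case is settled by choosing a common subfield $F(\sqrt{a})$ with $a$ as close to $1$ as possible.
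\end{abstract}

\maketitle

\section{Introduction}

Do the maximal subfields of a quaternion division algebra determine it? Gopal Prasad and Andrei Rapinchuk raised this question in \cite[Remark 5.4]{PR}. Skip Garibaldi and David Saltman recorded a counterexample over a very large field \cite[\S2]{GS} and proved the following positive result \cite[Th.~1.2]{GS}, of which we give a simpler proof.

\begin{thm}[Garibaldi--Saltman] \label{MT}
Over a transparent field $F$ of characteristic $\ne 2$, any two quaternion division algebras $D_1$, $D_2$ with the same maximal subfields are isomorphic.
\end{thm}

We recall the meaning of ``transparent'' in \S\ref{transparent.sec}. The examples in \cite[\S6]{GS} include local and global fields of characteristic $\ne 2$, real-closed fields, and all retract rational extensions of these.

The work lies in comparing $D_1$ and $D_2$ at a discrete valuation. The proof in \cite{GS} has two stages. First, Krasner's Lemma transfers the hypothesis on subfields to the completion. Second, the valuation is extended to the completed division algebras, whose ramification indices and residue algebras are then compared. The same two stages appear in the results for higher degree due to Rapinchuk--Rapinchuk \cite[\S2]{RR} and Chernousov--Rapinchuk--Rapinchuk \cite[\S2]{CRR}. Their local comparison assumes that each residue algebra has separable center, whereas at a dyadic valuation transparency gives information only about $D_1 \otimes D_2$. For other approaches to rational function fields see \cite[Th.~A]{RR} and, with all finite splitting fields in place of maximal subfields, \cite{KM}; further classes of fields are treated in \cite{Sr} and \cite{Ti}. We know of no earlier proof of the full theorem besides the original one.

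Our proof dispenses with both stages. We write $D_i = (a, b_i)$ over $F$ itself and choose the common slot $a$ well. At a nondyadic valuation $v$, we take $v(a)$ odd if we can. At a dyadic one, we take $v(1-a)$ as large as we can and use the identity
\begin{equation} \label{identity}
(\qi + \qj + \qi\qj)^2 = a + b - ab = 1 - (1-a)(1-b)
\end{equation}
in the quaternion algebra $(a,b)$. The other ingredients are textbook facts about quaternion algebras and complete fields, together with the definition of the residue map, which is needed to state the theorem.

From \cite{GS} we keep the division into real, nondyadic, and dyadic cases, as well as the idea of ending the dyadic case with a parity count over an unramified common subfield (ibid., Prop.~4.1). Maximizing $v(1-a)$ is in the spirit of the classical quadratic defect \cite[\S63A]{OM} and of the trace exponent of Garibaldi and Petersson \cite{GP}, though no result about either is used.

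\subsection*{Notation}
The field $F$ always has characteristic $\ne 2$. For $a, b \in \Fx$, we write $(a,b)$ both for the $F$-algebra with generators $\qi, \qj$ and relations $\qi^2 = a$, $\qj^2 = b$, $\qi\qj = -\qj\qi$, and for its class in the Brauer group $\Br(F)$. We use the standard rules \cite[III.2]{Lam}
\[
(a,b) + (a,c) = (a,bc) \quad\text{and}\quad (a,b) \cong (a,\, b(x^2 - ay^2)),
\]
where $x, y \in F$ and $x^2 - ay^2 \ne 0$. In particular, $b$ may be multiplied by a nonzero square or by $-a$. A discrete valuation has value group $\Z$, and it is \emph{dyadic} if its residue field has characteristic $2$.

\section{Common slots} \label{slots.sec}

\emph{For the rest of the paper, $D_1$ and $D_2$ are quaternion division algebras over $F$ with the same maximal subfields.} Transparency is not assumed until \S\ref{proof.sec}. Let $\beta \in \Br(F)$ be the class of $D_1 \otimes D_2$. Let $S$ be the nonempty set of nonsquares $s \in \Fx$ such that $F(\sqrt{s})$ embeds in $D_1$, or equivalently in $D_2$.

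\begin{lem} \label{slots}
\leavevmode
\begin{enumerate}
\item For each $a \in S$, there are $b_1, b_2 \in \Fx$ with $D_i \cong (a, b_i)$. For any such choice, $\beta = (a, b_1 b_2)$.
\item If $(a,b)$ is isomorphic to $D_1$ or $D_2$, then $S$ contains both $b$ and $1 - (1-a)(1-b)$.
\item For each $s \in S$, the field $F(\sqrt{s})$ splits $\beta$. Hence $s$ remains a nonsquare in every extension of $F$ that does not split $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take a square root of $a$ in $D_i$ and a nonzero pure quaternion that anticommutes with it. For (2), the elements $\qj$ and $\qi + \qj + \qi\qj$ are noncentral in a division algebra, so each generates a quadratic subfield. Their squares are as stated because $\qi$, $\qj$, $\qi\qj$ anticommute in pairs, which gives \eqref{identity}. For (3), $F(\sqrt{s})$ splits both $D_1$ and $D_2$.
\end{proof}

\begin{eg}
In the algebra $(-1,-1)$ over $\Q$, part (2) leads from the slot $-1$ to the slot $-3$, which is $2$-adically closer to $1$. It thereby trades the ramified extension $\Q_2(\sqrt{-1})$ for the unramified one $\Q_2(\sqrt{-3})$. The new subfield is the one containing Hurwitz's unit $(1 + \qi + \qj + \qi\qj)/2$.
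\end{eg}

\section{Discrete valuations: the residue map} \label{residue.sec}

The material in this section is standard and holds for every residue field. Let $v$ be a discrete valuation on $F$, with completion $\Fh$ and residue field $\Fb$. We work inside a fixed algebraic closure of $\Fh$, to which $v$ extends uniquely.

On a quadratic extension $M/\Fh$ the valuation is $\frac12 v \circ N_{M/\Fh}$ \cite[II.2]{Se}, so the ramification index $e(M)$ is $1$ exactly when all nonzero norms have even value. Also, if $u$ is a unit whose residue $\bar{u}$ is a nonsquare, then $M = \Fh(\sqrt{u})$ has residue field $\Fb(\sqrt{\bar{u}})$ of degree $2$ over $\Fb$, and $e(M) = 1$. We reserve the word \emph{unramified} for extensions with ramification index $1$ and separable residue extension.

Let $K$ be the maximal unramified extension of $\Fh$ and put $G := \Gal(K/\Fh)$, which is also the absolute Galois group of $\Fb$. The \emph{residue map} \cite[XII.3]{Se} is the composition
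\[
\partial \colon \Br(K/\Fh) = H^2(G, K^\times) \xrightarrow{\ v\ } H^2(G, \Z) \cong \Hom(G, \Q/\Z),
\]
where the isomorphism is inverse to the connecting map $\delta$ for the sequence $0 \to \Z \to \Q \to \Q/\Z \to 0$. We apply $\partial$ to classes in $\Br(F)$ that are split by $K$ by first extending scalars to $\Fh$.

Suppose that $\sqrt{a} \in K$, and let $\chi_a \colon G \to \frac12\Z/\Z$ be the corresponding character. The class $(a,c)$ is given by the cocycle whose value at $(\sigma, \tau)$ is $c$ if both $\sigma$ and $\tau$ move $\sqrt{a}$, and $1$ otherwise. Applying $v$ to it yields $v(c)\,\delta\chi_a$, so
\begin{equation} \label{symbol}
\partial (a,c) = v(c)\, \chi_a \qquad \text{if $\sqrt{a} \in K$.}
\end{equation}

\begin{defn} \label{detect}
The valuation $v$ \emph{detects} a $2$-torsion class $\gamma \in \Br(F)$ if $K$ splits $\gamma$ and $\partial\gamma \ne 0$. In that case $\Fh$ does not split $\gamma$, and the fixed field of the kernel of $\partial\gamma$ is an unramified quadratic extension of $\Fh$, which we call $L$.
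\end{defn}

\begin{lem} \label{unique}
Suppose that $v$ detects $\gamma$. If a quadratic extension $M/\Fh$ with $e(M) = 1$ splits $\gamma$, then $M = L$.
\end{lem}

\begin{proof}
The extension $MK/M$ is unramified, so $MK$ has value group $\Z$. Identify $H := \Gal(MK/M)$ with the subgroup of $G$ fixing $M \cap K$, and let $f$ be a cocycle representing $\gamma$ in $H^2(G, K^\times)$. Since $M$ splits $\gamma$, the restriction of $f$ to $H$ is the coboundary of a cochain with values in $(MK)^\times$. Applying $v$, we find that $v \circ f$ restricts to zero in $H^2(H, \Z)$. Thus $\partial\gamma$ vanishes on $H$, which gives $L \subseteq M$.
\end{proof}

\section{Discrete valuations: the nondyadic case}

\begin{prop} \label{nondyadic}
No nondyadic discrete valuation detects $\beta$.
\end{prop}

\begin{proof}
Suppose that $v$ does. Choose $a \in S$, of odd value if $S$ has such an element, and write $D_i \cong (a, b_i)$. We may assume that both $v(b_i)$ are even. Indeed, if $v(a)$ is odd we can replace $b_i$ by $-ab_i$ as needed, and otherwise every element of $S$ has even value.

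After scaling by squares, the $b_i$ are units. They lie in $S$, so they are nonsquares in $\Fh$ by Lemma \ref{slots}(3), and their residues are nonsquares by Hensel's Lemma. Thus each $\Fh(\sqrt{b_i})$ has ramification index $1$ and splits $\beta$. By Lemma \ref{unique} these two fields are equal, so $b_1 b_2$ is a square in $\Fh$. Then $\Fh$ splits $\beta = (a, b_1 b_2)$, a contradiction.
\end{proof}

\section{Discrete valuations: the dyadic case}

\begin{prop} \label{dyadic}
No dyadic discrete valuation detects $\beta$.
\end{prop}

\begin{proof}
Suppose that $v$ does. An element $1 + 4t$ with $v(t) > 0$ is a square in $\Fh$, by Hensel's Lemma applied to $X^2 + X - t$. Lemma \ref{slots}(3) therefore gives $v(1-s) \le v(4)$ for all $s \in S$, and we may \emph{choose $a \in S$ with $v(1-a)$ maximal.} We claim:
\begin{equation} \label{odd}
\text{\emph{If $(a,b)$ is isomorphic to $D_1$ or $D_2$, then $v(b)$ is odd.}}
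\end{equation}
If not, we may scale $b$ by a square to make it a unit. Its residue must be a square. Otherwise $\Fh(\sqrt{b})$, which splits $\beta$, would have ramification index $1$ and an inseparable residue extension, contrary to Lemma \ref{unique}. Scaling $b$ by a square from $\Fx$ once more, we obtain $v(1-b) > 0$. By Lemma \ref{slots}(2), the element $a' := 1 - (1-a)(1-b)$ belongs to $S$, and
\[
v(1-a') = v(1-a) + v(1-b) > v(1-a).
\]
This contradicts the choice of $a$ and proves \eqref{odd}.

Now write $D_i \cong (a, b_i)$. For $x, y \in F$ not both zero, \eqref{odd} applies to $b_1$ and to $b_1(x^2 - ay^2)$, so $v(x^2 - ay^2)$ is even. By continuity, every nonzero norm from the quadratic extension $\Fh(\sqrt{a})$ has even value. This extension thus has ramification index $1$, and by Lemma \ref{unique} it equals $L \subseteq K$. Since both $v(b_i)$ are odd, \eqref{symbol} yields
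\[
\partial\beta = v(b_1 b_2)\, \chi_a = 0,
\]
a contradiction.
\end{proof}

\section{Transparent fields} \label{transparent.sec}

In the language of Definition \ref{detect}, the definition of Garibaldi and Saltman \cite[Def.~6.1]{GS} reads as follows.

\begin{defn}
Write $H^2_u(F)$ for the group of $2$-torsion classes in $\Br(F)$ that split over each real closure of $F$ and have zero residue, in the sense of \cite[p.~19]{GMS}, at each nondyadic discrete valuation. The field $F$ is \emph{transparent} if each nonzero element of $H^2_u(F)$ is detected by a dyadic discrete valuation.
\end{defn}

\begin{rmk*}
At a nondyadic valuation the residue of \cite{GMS} agrees with $\partial$. We need this only for a quaternion class $(a,c)$, where it is immediate. One of $a$, $c$, $-ac$ has even value, so we may assume that $a$ is a unit. Then $\sqrt{a} \in K$, and both residues equal $v(c)\,\chi_a$. So a nondyadic valuation detects every quaternion class that has nonzero residue there.
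\end{rmk*}

\section{Proof of the main theorem} \label{proof.sec}

Assume now that $F$ is transparent. Take any $a \in S$ and write $D_i \cong (a, b_i)$, so that $\beta = (a, b_1 b_2)$.

If a real closure $R$ of $F$ did not split $\beta$, then $b_1$ and $b_2$ would be negative in $R$ by Lemma \ref{slots}. Their product would be a square in $R$, and $R$ would split $\beta$ after all. So every real closure splits $\beta$.

Together with Proposition \ref{nondyadic} and the preceding remark, this places $\beta$ in $H^2_u(F)$. By Proposition \ref{dyadic} and transparency, $\beta = 0$. As quaternion classes are $2$-torsion, the division algebras $D_1$ and $D_2$ have the same Brauer class, and hence are isomorphic. \qed

\end{document}
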